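\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\parindent 0pt

\title{\textbf{Hardy's inequality and the Riesz transform of a probability measure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\textbf{Abstract.}}
We give a short proof of the theorem of Bally and Caramellino which bounds the kernel of the Riesz transform, and the density of a random variable in $\R^d$, in terms of first order integration by parts weights in $L^p$, $p>d$. We integrate by parts against the vector field $z(|z|^2+\eps^2)^{-s/2}$. A value $s<d$ gives the estimate of the kernel, which turns out to be a case of Hardy's inequality. The value $s=d$ then gives the density, its representation formula and its bound. The proof is self-contained and improves the constants.

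\section{Introduction}

Let $F$ be a random variable in $\R^d$, and suppose that there are weights $H_i(F,1)$ such that
\[
\E(\partial_if(F))=-\E(f(F)H_i(F,1)),\qquad f\in C_c^\infty(\R^d),\quad i=1,\ldots,d.
\]
Malliavin and Thalmaier \cite{MT} showed that a continuous density of $F$ can be recovered from these weights through the Riesz transform:
\[
p_F(x)=-\sum_{i=1}^d\E(\partial_iQ_d(F-x)H_i(F,1)),
\]
$Q_d$ being the fundamental solution of the Laplacian. The kernel $\nabla Q_d(z)$ has the size of $|z|^{1-d}$, so the use of this formula depends on negative moments of $|F-x|$. The main theorem of Bally and Caramellino \cite[Theorem 5]{BC} provides them. In terms of the law $\mu$ of $F$, and with the notation recalled in Section \ref{sect-def}, it reads as follows. If $1\in W^{1,p}_\mu$ for some $p>d$, which means that the weights can be taken in $L^p$, then $\mu$ has a density $p_\mu$ given by the above formula, and
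\begin{equation}\label{BC}
\begin{array}{rl}
i)&\displaystyle \Theta_p(\mu):=\sup_{x\in\R^d}\sum_{i=1}^d\|\partial_iQ_d(\cdot-x)\|_{L^q_\mu}\le dK_{d,p}\|1\|_{W^{1,p}_\mu}^{k_{d,p}},\smallskip\\
ii)&\displaystyle \|p_\mu\|_\infty\le 2dK_{d,p}\|1\|_{W^{1,p}_\mu}^{k_{d,p}+1}.
\end{array}
\end{equation}
Here $q=p/(p-1)$ and, with $A_d=\max\{1,d-2\}$,
\[
k_{d,p}=\frac{(d-1)p}{p-d},\qquad K_{d,p}=1+2A_d^q\Big(\frac{p-1}{p-d}\cdot2dA_d^q\Big)^{k_{d,p}}.
\]
From this they deduce that $p_\mu$ is H\"older continuous of exponent $1-d/p$. The estimates have been applied to Monte Carlo methods by Kohatsu-Higa and Yasuda \cite{KY}, and to lower bounds and distances for densities in \cite{BC2,BC3}.

\smallskip

The proof in \cite{BC} first establishes the representation formula almost everywhere. Assuming that $p_\mu$ is bounded, it then estimates the kernel by $\|p_\mu\|_\infty$ and $\|p_\mu\|_\infty$ by the kernel, and closes the loop by tuning a cut off radius. The assumption is removed afterwards. This takes a regularization of $\mu$, a lemma on the weights of a convolution, and a second lemma based on weak compactness and Mazur's theorem.

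\smallskip

There are other ways to a bounded density. Malliavin \cite{M} uses harmonic analysis, and Shigekawa \cite{Sh} uses Sobolev inequalities obtained from estimates of Bessel functions. The shortest way that we know belongs to the theory of differentiable measures (see Bogachev \cite{Bo} for this circle of ideas). One shows that $\mu$ has a weakly differentiable density, checks by the chain rule that $p_\mu^{1/p}\in W^{1,p}(\R^d)$, and leaves the main work to Morrey's embedding theorem. The estimate of the kernel and the representation formula are then two further steps. In all these approaches, one can estimate the kernel only after bounding the density.

\smallskip

We proceed in the opposite order. The estimate $i)$ concerns the integral $\int|y-x|^{-s}\mu(dy)$ with $s=(d-1)q$, and the condition $p>d$ says exactly that $s<d$. Since
\[
\mathrm{div}\,\frac{z}{|z|^s}=\frac{d-s}{|z|^s},
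\]
one integration by parts and H\"older's inequality bound this integral, before anything is known about a density. For $s=d$ the divergence is a multiple of the Dirac mass, so the same integration by parts gives the density, and the bound just obtained justifies the passage to the limit. No a priori assumption, compactness argument or embedding theorem is needed. The result is
\[
\Theta_p(\mu)\le \frac d{a_d}\Big(\frac{p-1}{p-d}\Big)^{d-1}\|\partial^\mu1\|_{L^p_\mu}^{d-1},\qquad
\|p_\mu\|_\infty\le\frac1{a_d}\Big(\frac{p-1}{p-d}\Big)^{d-1}\|\partial^\mu1\|_{L^p_\mu}^{d},
\]
where $a_d$ is the area of the unit sphere. This implies (\ref{BC}) with the stated constants.

\smallskip

The ingredients are classical. The first step is the vector field proof of Hardy's inequality (see Mitidieri \cite{Mi}), with $\mu$ in place of $|u|^sdx$. Bounds for negative moments in terms of the Fisher information are also familiar in the study of particle systems, see Fournier, Hauray and Mischler \cite{FHM}. The smoothing of $\nabla Q_d$ that we use is the one of Kohatsu-Higa and Yasuda \cite{KY}, and the H\"older continuity comes from the usual estimate for translates of this kernel. Our contribution is the observation that $i)$ is a Hardy inequality, and that the rest of the theorem follows at once from the identity which proves it.

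\smallskip

Section \ref{sect-main} contains the proof, in the framework of Sobolev spaces with respect to $\mu$. Section \ref{sect-rv} restates the result for random variables and conditional expectations.

\section{Integration by parts for a probability measure and Riesz transform}\label{sect-main}

\subsection{Definitions and the basic identity}\label{sect-def}

Let $\mu$ be a Borel probability measure on $\R^d$, let $1\le p<\infty$, and write $L^p_\mu=L^p(\R^d,\mu)$. As in \cite{BC}, a function $\phi\in L^p_\mu$ belongs to $W^{1,p}_\mu$ if there are $\partial_i^\mu\phi\in L^p_\mu$, $i=1,\ldots,d$, such that
\begin{equation}\label{ibp}
\int\partial_if\,\phi\,d\mu=-\int f\,\partial_i^\mu\phi\,d\mu,\qquad f\in C_c^\infty(\R^d).
\end{equation}
The norm is $\|\phi\|_{W^{1,p}_\mu}=\|\phi\|_{L^p_\mu}+\sum_i\|\partial_i^\mu\phi\|_{L^p_\mu}$. We put $\partial^\mu\phi=(\partial_1^\mu\phi,\ldots,\partial_d^\mu\phi)$ and $\mu_\phi(dx)=\phi(x)\mu(dx)$. The $L^p_\mu$ norm of a vector field is that of its Euclidean length.

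\smallskip

The kernel of the Riesz transform is
\begin{equation}\label{kernel}
\nabla Q_d(z)=\frac{z}{a_d|z|^d}\quad\mbox{for }z\ne0,\qquad \nabla Q_d(0)=0,
\end{equation}
with $a_1=2$. The normalization in \cite{BC} is slightly different, and Remark \ref{rem-norm} covers it.

\smallskip

Formula (\ref{ibp}) extends to every smooth $f$ which is bounded and has a bounded gradient. Indeed, take $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $0$, apply (\ref{ibp}) to $f(y)\chi(y/n)$ and let $n\to\infty$ by dominated convergence. Now fix $x\in\R^d$, $\eps>0$ and $s\ge1$, and set
\[
r=r(y)=(|y-x|^2+\eps^2)^{1/2}.
\]
The functions $f_i(y)=(y_i-x_i)r^{-s}$ are of this kind, and
\[
\sum_{i=1}^d\partial_if_i=\frac d{r^s}-\frac{s|y-x|^2}{r^{s+2}}=\frac{d-s}{r^s}+\frac{s\eps^2}{r^{s+2}}.
\]
So for every $\phi\in W^{1,1}_\mu$ we have
\begin{equation}\label{basic}
\int\Big(\frac{d-s}{r^s}+\frac{s\eps^2}{r^{s+2}}\Big)\phi(y)\,\mu(dy)=-\int\frac{\langle y-x,\partial^\mu\phi(y)\rangle}{r^s}\,\mu(dy).
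\end{equation}

\subsection{Estimates of the kernel and of the density}

We first use (\ref{basic}) with $s<d$. This gives Hardy's inequality for $\mu$.

\begin{lemma}\label{hardy}
Let $1<s<d$ and $1\in W^{1,s}_\mu$. Then for every $x\in\R^d$
\[
\Big(\int\frac{\mu(dy)}{|y-x|^s}\Big)^{1/s}\le\frac{\|\partial^\mu1\|_{L^s_\mu}}{d-s}.
\]
\end{lemma}

\textbf{Proof}. Let $I_\eps=\int r^{-s}d\mu$, so that $0<I_\eps\le\eps^{-s}$. We take $\phi=1$ in (\ref{basic}) and drop the second term on the left, which is positive. By $|y-x|\le r$ and H\"older's inequality,
\[
(d-s)I_\eps\le\int r^{1-s}|\partial^\mu1|\,d\mu\le I_\eps^{1-1/s}\|\partial^\mu1\|_{L^s_\mu}.
\]
We divide by $I_\eps^{1-1/s}$ and let $\eps\downarrow0$ by monotone convergence. $\square$

\medskip

The main theorem follows from this lemma and from (\ref{basic}) with $s=d$.

\begin{theorem}\label{main}
Let $d<p<\infty$ and suppose that $1\in W^{1,p}_\mu$. Set $q=p/(p-1)$ and
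\[
M=\frac1{a_d}\Big(\frac{p-1}{p-d}\,\|\partial^\mu1\|_{L^p_\mu}\Big)^{d-1}.
\]

\textbf{A.} For every $x\in\R^d$ one has $\|\nabla Q_d(\cdot-x)\|_{L^q_\mu}\le M$. In particular $\Theta_p(\mu)\le dM$.

\smallskip

\textbf{B.} Let $\phi\in W^{1,p}_\mu$. Then $\mu_\phi(dx)=p_{\mu_\phi}(x)dx$, where
\begin{equation}\label{rep}
p_{\mu_\phi}(x)=-\sum_{i=1}^d\int\partial_iQ_d(y-x)\,\partial_i^\mu\phi(y)\,\mu(dy).
\end{equation}
The integrals converge absolutely for every $x$, and $|p_{\mu_\phi}(x)|\le M\|\partial^\mu\phi\|_{L^p_\mu}$. In particular $\mu$ has a density $p_\mu$, and $\|p_\mu\|_\infty\le M\|\partial^\mu1\|_{L^p_\mu}$.

\smallskip

\textbf{C.} The estimates (\ref{BC}) hold.
\end{theorem}

\textbf{Proof}. \textbf{A.} If $d=1$, the kernel is bounded by $1/2=M$. If $d\ge2$, we take $s=(d-1)q$. Then $d-s=\frac{p-d}{p-1}$ and $1<s<d<p$, so Lemma \ref{hardy} gives
\[
\|\nabla Q_d(\cdot-x)\|_{L^q_\mu}\le\frac1{a_d}\Big(\int\frac{\mu(dy)}{|y-x|^s}\Big)^{\frac{d-1}s}\le\frac1{a_d}\Big(\frac{\|\partial^\mu1\|_{L^s_\mu}}{d-s}\Big)^{d-1}\le M.
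\]

\textbf{B.} Let $\psi(z)=d\,a_d^{-1}(1+|z|^2)^{-1-d/2}$. This is a probability density, since in polar coordinates $\int\psi(z)dz=\big[t^d(1+t^2)^{-d/2}\big]_0^\infty=1$. For $s=d$, the identity (\ref{basic}) divided by $a_d$ reads
\[
p_\eps(x):=\int\eps^{-d}\psi\Big(\frac{y-x}\eps\Big)\mu_\phi(dy)=-\int\frac{\langle y-x,\partial^\mu\phi(y)\rangle}{a_d\,r^d}\,\mu(dy).
\]
The last integrand is dominated by $|\nabla Q_d(y-x)|\,|\partial^\mu\phi(y)|$. By part A and H\"older's inequality, the integral of this function is at most $M\|\partial^\mu\phi\|_{L^p_\mu}$. Hence $|p_\eps|\le M\|\partial^\mu\phi\|_{L^p_\mu}$, and $p_\eps$ converges at every point, as $\eps\downarrow0$, to the function $p_{\mu_\phi}$ defined by (\ref{rep}). For $f\in C_c(\R^d)$, Fubini's theorem gives
\[
\int f(x)p_\eps(x)\,dx=\int\!\!\int f(y-\eps z)\psi(z)\,dz\,\mu_\phi(dy).
\]
By dominated convergence on both sides, $\int fp_{\mu_\phi}dx=\int f\,d\mu_\phi$. So $p_{\mu_\phi}$ is the density of $\mu_\phi$.

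\smallskip

\textbf{C.} We only have to compare the constants. The unit ball has volume $a_d/d$ and contains the cube $[0,1/d]^d$, so $a_d^{-1}\le d^{d-1}$. Moreover $k_{d,p}\ge d-1$, $\frac{p-1}{p-d}\ge1$, $A_d\ge1$ and $\|1\|_{W^{1,p}_\mu}\ge1+\|\partial^\mu1\|_{L^p_\mu}$. Therefore
\begin{equation}\label{const}
M\le A_dM\le A_d\Big(d\,\frac{p-1}{p-d}\,\|1\|_{W^{1,p}_\mu}\Big)^{d-1}\le K_{d,p}\|1\|_{W^{1,p}_\mu}^{k_{d,p}},
\end{equation}
and (\ref{BC}) follows from A and B. $\square$

\begin{remark}\label{rem-norm}
For $d\ge2$, the explicit kernel printed in \cite{BC} is $A_d$ times (\ref{kernel}). By (\ref{const}), the estimate $i)$ holds for that kernel too. The representation formula requires the normalization (\ref{kernel}), for which $\Delta Q_d=\delta_0$, and the minus sign, as in \cite[Theorem 1]{BC}.

For $d=1$, the kernel in \cite{BC} is $1_{(0,\infty)}$, for which $i)$ is trivial. Away from $0$ it differs from (\ref{kernel}) by the constant $1/2$. This does not change (\ref{rep}), because $\mu$ has no atoms and $\int\partial_1^\mu\phi\,d\mu=0$, by (\ref{ibp}) with $f=1$.
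\end{remark}

\begin{remark}
For $d\ge2$, the bound on the kernel used only $1\in W^{1,s}_\mu$ with $s=(d-1)q<d$. Under this weaker assumption the density may be unbounded, as the example $p_\mu(x)=c|x|^{-\gamma}e^{-|x|^2}$, $0<\gamma<d-s$, shows. So $\Theta_p(\mu)$ is controlled even in cases where no argument based on $\|p_\mu\|_\infty$ applies.
\end{remark}

\begin{remark}
Replacing $\mu$ by its image under $x\mapsto x/\lambda$ multiplies $\|\partial^\mu1\|_{L^p_\mu}$, $\Theta_p(\mu)$ and $\|p_\mu\|_\infty$ by $\lambda$, $\lambda^{d-1}$ and $\lambda^d$ respectively. So the powers $d-1$ and $d$ in Theorem \ref{main} are optimal. They could also be extracted from (\ref{BC}) by such a rescaling, but with a constant involving $K_{d,p}$. For $d\ge2$, the latter grows faster than any power of $(p-d)^{-1}$ as $p\downarrow d$, whereas the constant in Theorem \ref{main} is of order $(p-d)^{1-d}$.
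\end{remark}

\subsection{H\"older continuity and derivatives of the density}

The regularity of the density is obtained in \cite{BC} from Morrey's theorem. It can also be read directly from (\ref{rep}). For $m\ge1$, we write $\phi\in W^{m,p}_\mu$ if for every multi index $\alpha$ of length $|\alpha|\le m$ there is $\partial^\mu_\alpha\phi\in L^p_\mu$ such that
\begin{equation}\label{ibp-m}
\int\partial_\alpha f\,\phi\,d\mu=(-1)^{|\alpha|}\int f\,\partial^\mu_\alpha\phi\,d\mu,\qquad f\in C_c^\infty(\R^d).
\end{equation}
For the empty multi index, $\partial_\alpha^\mu\phi=\phi$.

\begin{proposition}\label{reg}
We keep the assumptions and the notation of Theorem \ref{main}.

\smallskip

\textbf{A.} There is a constant $C_{d,p}$, depending only on $d$ and $p$, such that for $\phi\in W^{1,p}_\mu$ and $x,x'\in\R^d$
\[
|p_{\mu_\phi}(x)-p_{\mu_\phi}(x')|\le C_{d,p}\|p_\mu\|_\infty^{1/q}\|\partial^\mu\phi\|_{L^p_\mu}\,|x-x'|^{1-d/p}.
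\]

\textbf{B.} If $\phi\in W^{m,p}_\mu$ then $p_{\mu_\phi}\in C^{m-1}(\R^d)$. For $|\alpha|\le m-1$, the derivative $\partial_\alpha p_{\mu_\phi}$ is given by (\ref{rep}) with $\partial^\mu_\alpha\phi$ in place of $\phi$. In particular it is bounded and H\"older continuous of exponent $1-d/p$.
\end{proposition}

\textbf{Proof}. \textbf{A.} By (\ref{rep}), H\"older's inequality and $\mu(dy)\le\|p_\mu\|_\infty dy$, the left hand side is at most
\[
\|p_\mu\|_\infty^{1/q}\|\partial^\mu\phi\|_{L^p_\mu}\Big(\int|\nabla Q_d(y-x)-\nabla Q_d(y-x')|^qdy\Big)^{1/q}.
\]
Write $x'-x=hRe_1$, where $h=|x-x'|>0$, $R$ is orthogonal and $e_1=(1,0,\ldots,0)$. The substitution $y=x+hRz$ shows that the last factor equals $C_{d,p}h^{1-d+d/q}=C_{d,p}h^{1-d/p}$, with
\[
C_{d,p}^q=\int|\nabla Q_d(z)-\nabla Q_d(z-e_1)|^qdz.
\]
This integral converges near $0$ and $e_1$ because $(d-1)q<d$. It converges at infinity because the integrand is $O(|z|^{-dq})$, by the mean value theorem, and $q>1$.

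\smallskip

\textbf{B.} Let $|\alpha|\le m-1$ and $\eta=\partial^\mu_\alpha\phi$. Applying (\ref{ibp-m}) to $\partial_if$, we see that $\eta\in W^{1,p}_\mu$ with $\partial^\mu_i\eta=\partial^\mu_{(\alpha,i)}\phi$. Then (\ref{ibp-m}) says that $\partial_\alpha p_{\mu_\phi}=p_{\mu_\eta}$ in the sense of distributions. All these functions are continuous by part A, so they are classical derivatives. $\square$

\section{Densities and conditional expectations of random variables}\label{sect-rv}

Let $F$ and $G$ be random variables with values in $\R^d$ and $\R$. We say that $IP_p(F,G)$ holds if $G\in L^p$ and there is a random vector $H(F,G)\in L^p$ such that
\[
\E(\partial_if(F)G)=-\E(f(F)H_i(F,G)),\qquad f\in C_c^\infty(\R^d),\quad i=1,\ldots,d.
\]
For smooth non degenerate functionals on the Wiener space, such weights are supplied by Malliavin calculus (see \cite{N} or \cite[Section 4]{BC}).

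\begin{theorem}
Suppose that $IP_p(F,1)$ holds for some $p>d$, and set
\[
M_F=\frac1{a_d}\Big(\frac{p-1}{p-d}\,\|H(F,1)\|_{L^p}\Big)^{d-1}.
\]

\textbf{A.} For every $x\in\R^d$ one has $\|\nabla Q_d(F-x)\|_{L^{p/(p-1)}}\le M_F$.

\smallskip

\textbf{B.} If $IP_p(F,G)$ holds, then the function
\[
p_{F,G}(x)=-\sum_{i=1}^d\E(\partial_iQ_d(F-x)H_i(F,G))
\]
is bounded by $M_F\|H(F,G)\|_{L^p}$ and is H\"older continuous of exponent $1-d/p$. The law of $F$ has density $p_F=p_{F,1}$, and $1_{\{p_F>0\}}\,p_{F,G}/p_F$ is a version of $x\mapsto\E(G\mid F=x)$.
\end{theorem}

\textbf{Proof}. Let $\mu$ be the law of $F$ and $\phi(x)=\E(G\mid F=x)$. Conditioning on $F$ shows that $\phi\in W^{1,p}_\mu$, with $\partial^\mu\phi(F)=\E(H(F,G)\mid F)$. By Jensen's inequality, $\|\partial^\mu\phi\|_{L^p_\mu}\le\|H(F,G)\|_{L^p}$. For $G=1$ this gives $M\le M_F$, so A follows from Theorem \ref{main}. The expectations in B are therefore well defined, and conditioning on $F$ again gives $p_{F,G}=p_{\mu_\phi}$. We conclude by Theorem \ref{main}, Proposition \ref{reg} and the equality $p_{\mu_\phi}=\phi\,p_\mu$, which holds almost everywhere. $\square$

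\end{document}
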